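\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\KO}{KO}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Which Linearisations Force Bifurcation?\\ A Complete Criterion, an Algorithm and an Undecidability Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
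\maketitle

\begin{abstract}
We determine the families of linear first-order systems that force bifurcation of homoclinic solutions for every nonlinearity. The criterion is necessary and sufficient, holds for any number of parameters, and needs no assumption on the shape of the singular set or on the dimensions of the kernels. It applies equally to families of Fredholm operators, and for polynomial data it can be decided by an algorithm. These results concern nonlinearities of class $C^1$. For nonlinearities that are $C^2$, smooth or polynomial in the parameters and the state, we prove that the same problem is algorithmically undecidable.
\end{abstract}

\section{Introduction}
This paper deals with homoclinic solutions of systems
\begin{equation}\label{nonlinear}
\left\{
\begin{array}{l}
\dot u(t)=A_\lambda(t)u(t)+f(\lambda,t,u(t)),\\
\lim\limits_{t\to\pm\infty}u(t)=0,
\end{array}\right.
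\end{equation}
where $\lambda$ ranges over a compact space $\Lambda$ and $f$ is of higher order at $u=0$. Solutions can branch off $u\equiv0$ only at points of the singular set $\Sigma\subset\Lambda$, where the operator
\[
L_\lambda u=\dot u-A_\lambda(\cdot)u
\]
has a kernel. Whether they do so depends in general on $f$. We say that $A$ \emph{forces bifurcation} if \eqref{nonlinear} has a bifurcation point for every $f$. To find the linearisations with this property is the basic problem of topological bifurcation theory.

For one parameter the relevant invariant is the parity of Fitzpatrick and Pejsachowicz \cite{FP}. For several parameters, Alexander \cite{Al} brought in the $J$-homomorphism, and Ize \cite{Ize} obtained necessary and sufficient conditions at an isolated point of $\Sigma$. Sufficient conditions for non-isolated singular sets are due to Bartsch \cite{Ba} and to Pejsachowicz \cite{P2}, who showed that bifurcation is forced if the index bundle of $L$ has a non-trivial $J$-image. For \eqref{nonlinear}, the index was computed in \cite{P1,HP}, and in relative $K$-theory under exponential dichotomies by Skiba, Strzelecki and Waterstraat \cite{SSW}, whose work is our starting point. Most recently, Skiba and Waterstraat \cite{SW} introduced a finer, unstable invariant for families over a disc. They show that it is complete if $\Sigma$ is a single point, the eigenvalue is semisimple and the dimensions lie in a certain range. For a general singular set, we are not aware of any necessary and sufficient condition in the literature.

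Our first aim is to give such a condition. The problem reduces to a morphism $M$ of vector bundles made from the stable and unstable spaces. Theorem \ref{thm-main} states that bifurcation can be avoided if and only if $M$ can be turned into a homogeneous map without non-trivial zeros by changing it only in the directions of arbitrarily small singular values. For analytic families this is a finite obstruction problem, whose coefficient groups vary with the dimension of the kernel. It follows that an analytic family with at most three parameters forces bifurcation exactly when it cannot be approximated by hyperbolic families.

Our second aim is to find out whether the answer can be computed. This turns out to depend on the regularity of $f$ as a function of $(\lambda,u)$. For polynomial data, Theorems \ref{thm-alg} and \ref{thm-undec} show the following.
\begin{itemize}
\item There is an algorithm that decides whether bifurcation occurs for all $f$ of class $C^1$.
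\item No algorithm decides whether bifurcation occurs for all $f$ of class $C^2$, or for all smooth, analytic or polynomial $f$. This is so already for $11$ parameters and systems in $\R^{32}$.
\end{itemize}
Thus for smooth equations no computable invariant of the linearisation, $K$-theoretical or otherwise, can be a complete bifurcation invariant.

Several ideas come from elsewhere. The construction of a nonlinearity without bifurcation from a null-homotopy goes back to Ize \cite{Ize}. Cutting off small singular values is modelled on R{\o}rdam's description of the distance to the invertible elements of a $C^*$-algebra \cite{Ro}, and in the $C^2$ case we use the rescaling of Crandall and Rabinowitz \cite{CR}. The encoding of Diophantine equations in four-dimensional complexes is due to \v{C}adek, Kr\v{c}\'al, Matou\v{s}ek, Vok\v{r}\'{\i}nek and Wagner \cite{CKMVW}. Franek and Kr\v{c}\'al \cite{FK} applied it to the robustness of zeros under $C^0$-perturbations. Manin \cite{Ma} showed that extension problems with values in a rational $H$-space are decidable. Our problem is twisted and has varying fibres, so we give a direct argument. Finally, undecidability results such as Korda's on Lyapunov stability \cite{Ko} concern a given nonlinear system, whereas our input is linear.

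The paper is organised as follows. Section 2 fixes the setting and collects some facts from homotopy theory. In Section 3 we reduce to finite dimensions, state the criterion, compare it with earlier results and prove it. Section 4 contains a short example in which $C^1$ and $C^2$ nonlinearities behave differently. Section 5 is devoted to the two theorems on decidability.

\section{Preliminaries}

\subsection{First Order Equations and their Nonlinearities}
Let $\Lambda$ be a compact connected metric space, and let $\lambda\mapsto A_\lambda$ be a continuous map into the Banach space $C_b(\R,\Mat(d,\R))$ of bounded continuous functions. As in \cite{SSW}, we always assume:
\begin{enumerate}
\item[$(A1)$] For all $\lambda$, the equation $\dot u=A_\lambda(t)u$ has exponential dichotomies on $[0,\infty)$ and $(-\infty,0]$.
\item[$(A2)$] For at least one $\lambda_0\in\Lambda$ it has an exponential dichotomy on $\R$.
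\end{enumerate}
We refer to \cite{Co} for dichotomies. Let $\Phi_\lambda(t)$ be the fundamental matrix with $\Phi_\lambda(0)=I$, and let $E^s_\lambda,E^u_\lambda\subset\R^d$ consist of the initial values of the solutions that decay at $+\infty$ and $-\infty$, respectively. By $(A1)$, $L_\lambda$ is surjective between the spaces of decaying $C^1$ and $C^0$ functions on either half-line. Hence its kernels, and so $E^s_\lambda$ and $E^u_\lambda$, depend analytically on $A_\lambda\in C_b$. There is a dichotomy on $\R$ if and only if $E^u_\lambda\oplus E^s_\lambda=\R^d$, and we call $A$ \emph{hyperbolic} if this holds for all $\lambda$. By $(A2)$, the bundles
\[
E:=E^u,\qquad F:=(E^s)^\perp
\]
have the same dimension $n$. Orthogonal projection defines a morphism
\begin{equation}\label{M}
M:E\to F,\qquad \ker M_\lambda=E^u_\lambda\cap E^s_\lambda\cong\ker L_\lambda .
\end{equation}

A \emph{nonlinearity} for \eqref{nonlinear} is a continuous map $(\lambda,u)\mapsto f(\lambda,\cdot,u)\in C_b(\R,\R^d)$, defined near $\Lambda\times\{0\}$, such that $D_uf$ exists and is continuous, and $f$ and $D_uf$ vanish at $u=0$. Nonlinearities $N$ for a bundle morphism, or for a family of operators between Banach spaces, are defined in the same way. When we say that $A$, $f$ or $N$ is \emph{of class $C^r$}, we mean that $\Lambda$ is a cube and that the map is $C^r$ in the parameters and the state jointly.

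A point $\lambda^*$ is a \emph{bifurcation point} if $(\lambda^*,0)$ is a limit of solutions $(\lambda,u)$ with $u\neq0$. For \eqref{nonlinear} we use the supremum norm. The $H^1$-norm of \cite{SSW} gives the same notion. Indeed, a uniformly small solution solves a small linear perturbation of $\dot u=A_\lambda u$, so that $|u(t)|\leq Ke^{-\alpha|t|}|u(0)|$ by roughness of dichotomies.

Every matrix family $B:\Lambda\to\Mat(n,\R)$ that is invertible somewhere occurs in \eqref{M}. Consider the asymptotically hyperbolic family
\begin{equation}\label{AB}
A^B_\lambda(t)=\begin{pmatrix}-\tanh(t)\,I_n&0\\ B_\lambda&\tanh(t)\,I_n\end{pmatrix}.
\end{equation}
Its solutions are $x=x_0/\cosh t$, $y=\cosh(t)\,y_0+\sinh(t)\,B_\lambda x_0$. Thus $E^u_\lambda$ and $E^s_\lambda$ are the graphs of $B_\lambda$ and $-B_\lambda$, and $M$ is given by $B$ in suitable frames, which are as regular as $B$.

\subsection{Spaces of Homogeneous Maps}
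We call a continuous map $\varphi$ between vector spaces, or a fibre preserving one between vector bundles, \emph{spherical} if $\varphi(sx)=s\varphi(x)$ for $s\geq0$ and $\varphi(x)\neq0$ for $x\neq0$. Let $G_j$ be the monoid of spherical maps $\R^j\to\R^j$ of degree $\pm1$, and $SG_j$ its identity component, which consists of the maps of degree $1$. Thus $G_0$ is a point, and $G_j$ has the homotopy type of the space of self-equivalences of $S^{j-1}$. For $j\geq3$ and $q\geq1$, evaluation at a point gives an exact sequence
\begin{equation}\label{eval}
\pi_{q+1}(S^{j-1})\to\pi_{q+j-1}(S^{j-1})\to\pi_q(SG_j)\to\pi_q(S^{j-1})\to\pi_{q+j-2}(S^{j-1}).
\end{equation}
We need the following standard facts (see \cite{Wh} for background).
\begin{enumerate}
\item[$(G1)$] The inclusion $\GL(j,\R)\subset G_j$ is a homotopy equivalence for $j\leq2$, and it is bijective on $\pi_0$ and $\pi_1$ for all $j$. Moreover, $\pi_2(\GL(j,\R))=0$.
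\item[$(G2)$] For the inclusion $G_j\subset G_n$, $\varphi\mapsto\varphi\oplus\id$, we have $\pi_q(G_n,G_j)=0$ if $q\leq j-2$. This follows from \eqref{eval} and Freudenthal's theorem.
\item[$(G3)$] The free homotopy classes of maps $S^q\to SG_j$ form the finitely generated abelian group $\pi_q(SG_j)$, and the sum is induced by pointwise composition.
\end{enumerate}

\section{The Bifurcation Criterion}

\subsection{Reduction to a Bundle Morphism}
We use the Lyapunov--Schmidt method in the following form. Let $T$ be a family of operators with a nonlinearity $N$, and let $R$ be any continuous family of operators in the opposite direction. The maps $x\mapsto x+R_\lambda N(\lambda,x)$ have local inverses $\theta_\lambda$ near $0$, which are as regular as the data. Omitting $\lambda$, we have $\theta(x)=x-RN(\theta(x))$ and therefore
\begin{equation}\label{LS}
(T+N)(\theta(x))=Tx+(I-TR)N(\theta(x)).
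\end{equation}
For instance, $T=M\oplus I$ and $R=0\oplus I$ show that $M\oplus I$ and $M$ admit the same bifurcation sets, in each class $C^r$. Composing $M$ with isomorphisms of that class does not change these sets either.

\begin{proposition}\label{prop-red}
A subset of $\Lambda$ is the set of bifurcation points of \eqref{nonlinear} for some nonlinearity $f$ if and only if it is the set of bifurcation points of $M_\lambda x+N(\lambda,x)=0$ for some nonlinearity $N$. If $A$ is of class $C^r$, the same is true for nonlinearities of class $C^r$.
\end{proposition}

\begin{proof}
Fix a smooth function $\chi:\R\to[0,1]$ with $\chi(t)=0$ for $t\leq-1$ and $\chi(t)=1$ for $t\geq1$. We regard $L_\lambda$ as an operator $C^1_0(\R,\R^d)\to C_0(\R,\R^d)$ between spaces of decaying functions, and set $\iota c=\dot\chi\Phi c$ for $c\in F$.

The map $(u,c)\mapsto Lu+\iota c$ is surjective. Indeed, given $h$, let $u_\pm$ be decaying solutions of $Lu=h$ on the half-lines, and write $u_-(0)-u_+(0)=y+c$ with $y\in E^s$, $c\in F$. Then $u_--\chi\Phi c$ and $u_++\Phi y+(1-\chi)\Phi c$ fit together to a solution of $Lu+\iota c=h$. The kernel consists of the pairs $(\kappa x,Mx)$, where $x\in E$ and $\kappa x=\Phi(x-\chi Mx)$. A partition of unity yields a family of right inverses $(R,R')$, as regular as $A$, and then $I-LR=\iota R'$.

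Given $f$, the superposition operator $\mathcal N(\lambda,u)=-f(\lambda,\cdot,u(\cdot))$ is a nonlinearity of the same class. By \eqref{LS}, the equation $Lu+\mathcal N(u)=0$ transforms into $Lu+\iota R'\mathcal N(\theta(u))=0$. This holds if and only if $u=\kappa x$ and $Mx-R'\mathcal N(\theta(\kappa x))=0$, which defines $N$.

Conversely, let $N$ be given, and let $\Pi$ be the orthogonal projection of $\R^d$ onto $E$. The maps $\psi_t(z)=z+\chi(t)N(\Pi z)$ are diffeomorphisms near $0$, and we set
\begin{equation}\label{realise}
f(\lambda,t,u)=\dot\chi(t)\,\Phi(t)\,N\big(\Pi\,\psi_t^{-1}(\Phi(t)^{-1}u)\big).
\end{equation}
The small solutions of the differential equation are $u(t)=\Phi(t)\psi_t(z)$. They are homoclinic if and only if $z\in E$ and $z+N(z)\in E^s$, and the latter means $Mz+N(z)=0$.
\end{proof}

The same argument applies to any family $L$ of Fredholm operators of index $0$ with an invertible member. Here one takes a finite dimensional space $V$ transversal to all ranges, and $M$ is the restriction $L^{-1}(V)\to V$. In place of \eqref{realise}, one composes $N$ with a family of projections onto $L_\lambda^{-1}(V)$. Thus the criterion below also holds in the abstract setting of \cite{P2,SW}.

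\subsection{Criterion and Corollaries}
For $\eps>0$ let $E^\eps_\lambda\subset E_\lambda$ and $F^\eps_\lambda\subset F_\lambda$ be the sums of the eigenspaces of $M_\lambda^*M_\lambda$ and $M_\lambda M_\lambda^*$ for the eigenvalues less than $\eps^2$. Their common dimension depends on $\lambda$. The map $M_\lambda$ sends $E^\eps_\lambda$ into $F^\eps_\lambda$ and is an isomorphism between the orthogonal complements.

\begin{definition}
An \emph{$\eps$-completion} of $M$ is a spherical map $\varphi:E\to F$ such that for all $\lambda\in\Lambda$
\[
\varphi_\lambda(E^\eps_\lambda)\subset F^\eps_\lambda,\qquad \varphi_\lambda(x+y)=\varphi_\lambda(x)+M_\lambda y\quad\text{for }x\in E^\eps_\lambda,\ y\perp E^\eps_\lambda .
\]
\end{definition}

\begin{theorem}\label{thm-main}
Under $(A1)$ and $(A2)$, the following are equivalent.
\begin{enumerate}[$(i)$]
\item There is a nonlinearity $f$ for which \eqref{nonlinear} has no bifurcation point.
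\item There are $\eps$-completions $\varphi^\eps$ of $M$ that depend continuously on $\eps\in(0,1]$.
\end{enumerate}
In this case $f$ can be chosen smooth in $u$, vanishing to infinite order at $u=0$, and zero for $|t|\geq1$. If $A$ is of class $C^1$, then $f$ can in addition be chosen of class $C^1$.
\end{theorem}

We call $M$ \emph{tame} if $\Lambda$ is a subanalytic subset of a Euclidean space and $M$ and the projections onto $E$, $F$ have subanalytic graphs. This covers semialgebraic data, as well as all $A$ that depend analytically on $\lambda$ in a neighbourhood of a cube. For tame $M$ the criterion becomes a finite problem, which we now describe.

Let $s_1\leq\dots\leq s_n$ be the singular values of $M$, and set $s_0=0$, $s_{n+1}=\infty$. The closed sets
\[
\Omega_j=\Omega_j(\eps)=\{\lambda\in\Lambda:\ s_j(\lambda)\leq j\eps,\ s_{j+1}(\lambda)\geq(j+1)\eps\},\qquad 0\leq j\leq n,
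\]
cover $\Lambda$, as one sees by taking the largest $j$ with $s_j\leq j\eps$. Over $\Omega_j$, the singular spaces of $s_1,\dots,s_j$ form $j$-dimensional bundles $K_j\subset E$ and $C_j\subset F$. We call a spherical map $\varphi:E\to F$ \emph{$\eps$-adapted} if over each $\Omega_j$
\[
\varphi=\varphi_j\oplus M:\ K_j\oplus K_j^\perp\to C_j\oplus C_j^\perp
\]
for some $\varphi_j:K_j\to C_j$. As $E^\eps\subset K_j\subset E^{(n+1)\eps}$ over $\Omega_j$, we have
\begin{equation}\label{interleave}
\eps\text{-completion}\ \Longrightarrow\ \eps\text{-adapted}\ \Longrightarrow\ (n+1)\eps\text{-completion}.
\end{equation}

\begin{theorem}\label{thm-tame}
If $M$ is tame, there is $\eps_0>0$ such that the following holds for any fixed $\eps\in(0,\eps_0]$. The family $A$ forces bifurcation if and only if there is no $\eps$-adapted map.
\end{theorem}

Adapted maps are constructed by ordinary obstruction theory. Let $\eps<s_1(\lambda_0)$. Then an adapted map is a linear isomorphism at $\lambda_0$, and so it has degree $\pm1$ in all fibres. Triangulate $\Lambda$ so that all $\Omega_j$ are subcomplexes \cite[Ch.~8]{vdD}. For a closed simplex $\sigma$, let $j(\sigma)$ be the least $j$ with $\sigma\subset\Omega_j$, and choose frames of $K_{j(\sigma)}$ and $C_{j(\sigma)}$ over $\sigma$. At a point of $\Omega_i\cap\Omega_j$ with $j<i$, the condition for $j$ implies the condition for $i$. Moreover, an interior point of $\sigma$ lies in no $\Omega_i$ with $i<j(\sigma)$. Consequently:
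\begin{enumerate}
\item[$(E)$] An adapted map of degree $\pm1$ over $\partial\sigma$ gives a map $\partial\sigma\to G_{j(\sigma)}$, and its adapted extensions over $\sigma$ are precisely the continuous extensions $\sigma\to G_{j(\sigma)}$.
\end{enumerate}
In particular, homotopies of adapted maps extend from subcomplexes, and the obstruction on a $q$-simplex $\sigma$ lies in $\pi_{q-1}(G_{j(\sigma)})$.

\begin{corollary}\label{cor-few}
Let $M$ be tame. Assume that $\dim\Lambda\leq3$, or that $\dim\ker L_\lambda\leq2$ for all $\lambda$, which is automatic if $d\leq5$. Then $A$ forces bifurcation if and only if it is not a uniform limit of hyperbolic families.
\end{corollary}

\begin{proof}
If $A$ is such a limit, then $M$ is a uniform limit of isomorphisms $M'$. Lemma \ref{lem-nec} below with $N=M'-M$ gives $\eps$-completions for all $\eps$, and so bifurcation is not forced.

Conversely, let $\varphi$ be $\eps$-adapted for a small $\eps$. We claim that there is a linear adapted map. If all kernels have dimension at most $2$, then $\Omega_j=\emptyset$ for $j\geq3$, and $(G1)$ and $(E)$ allow us to deform $\varphi$ to a linear map, simplex by simplex. If $\dim\Lambda\leq3$, we first deform $\varphi$ so that it is linear over the $1$-skeleton. This restriction has a linear extension over the $2$-skeleton by the injectivity on $\pi_1$, and then over $\Lambda$ as $\pi_2(\GL(j,\R))=0$.

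For a linear adapted $\varphi$ and $\delta>0$, the morphism $M'=M^{(n+1)\eps}+\delta\varphi$ is invertible by \eqref{positive} below, and it is close to $M$ if $\eps$ and $\delta$ are small. With $N=M'-M$, formula \eqref{realise} is a small linear perturbation of $A$ without non-trivial homoclinic solutions. The perturbed family is therefore hyperbolic.
\end{proof}

\subsection{Comparison to the Work of Ize, Pejsachowicz and Skiba--Waterstraat}
\subsubsection{Isolated Singular Points}\label{sec-isolated}
Let $\Lambda$ be a disc, $\Sigma=\{0\}$ and $M_0=0$. Near any isolated singular point, this form is reached by splitting off an invertible summand. Theorem \ref{thm-main} then says that bifurcation is forced if and only if $M|_{\partial\Lambda}$ is not null-homotopic in $G_n$.

Indeed, for small $\eps$ an $\eps$-completion is such a null-homotopy. Conversely, choose $\rho(\eps)>0$ continuously so that $\|M_\lambda\|<\eps$ for $|\lambda|\leq\rho(\eps)$, and keep $M$ outside this ball. Inside it, first insert the radial homotopy to $M|_{\partial\Lambda}$ and then the null-homotopy. This is the situation treated in \cite{Ize} and \cite[Thm.~2.5]{SW}, where the condition is expressed by the $J$-homomorphism in a range of dimensions.

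We can now see that Corollary \ref{cor-few} fails for four parameters. Let $\Lambda$ be the unit ball of the quaternions $\HH$ and $B_\lambda x=\lambda^{12}x\bar\lambda^{12}$ for $x\in\HH$. On $\partial\Lambda$ this is twelve times a generator of $\pi_3(\SO(3))$. It is non-zero in $\pi_3(\SO(4))$, so $B$ is not a limit of invertible families. But its image in $\pi_3(SG_4)$ vanishes, as the map from $\pi_3(\SO(3))$ factors through $\pi_6(S^3)=\Z_{12}$ in \eqref{eval}.

\subsubsection{The Relative Index Bundle}
Let $\Lambda_0\subset\Lambda\setminus\Sigma$ be closed and non-empty. After cancelling the summand $E^s$, the index theorem of \cite{SSW} reads
\[
\ind(L)=[E,F,M]\in\KO(\Lambda,\Lambda_0).
\]
We call this class \emph{$J$-trivial} if, for some $l\geq0$, the restriction of $M\oplus I_l$ to $\Lambda_0$ extends to a spherical map over $\Lambda$. The first part of the next corollary is a relative version of Pejsachowicz' theorem \cite{P2}. The second part gives a range in which the index bundle contains all the information.

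\begin{corollary}
If $\ind(L)$ is not $J$-trivial for some $\Lambda_0$, then $A$ forces bifurcation. The converse holds if $M$ is tame and $\dim\ker L_\lambda\geq\dim\Lambda+2$ for all $\lambda\in\Sigma$.
\end{corollary}

\begin{proof}
For small $\eps$, an $\eps$-completion agrees with $M$ over $\Lambda_0$, which shows the first claim. For the converse we may assume $\Sigma\neq\emptyset$. Let $m=\dim\Lambda+2$ and $\Lambda_0=\Omega_0\cup\dots\cup\Omega_{m-1}$ for a small $\eps$. On this set $s_m\geq\eps$, so it misses $\Sigma$. Suppose that $\ind(L)$ is $J$-trivial. Replacing $M$ by $M\oplus I_l$, we obtain a spherical map that equals $M$ over $\Lambda_0$, and so is adapted there. All other simplices have $j(\sigma)\geq m$. By $(G2)$ and $(E)$ the map can be deformed, simplex by simplex, to an adapted one.
\end{proof}

\subsection{Proof of the Criterion}
By Proposition \ref{prop-red} and \eqref{realise} it suffices to work with $M$. We proceed in three steps, and we fix a smooth function $\beta:\R\to[0,1]$ with $\beta=1$ on $(-\infty,1]$ and $\beta=0$ on $[4,\infty)$.

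\subsubsection*{Step I: From a nonlinearity to completions}
\begin{lemma}\label{lem-nec}
Let $N$ be a continuous fibre preserving map from $\{x\in E:|x|\leq2r\}$ to $F$ with $N(0)=0$ and fibrewise Lipschitz constant at most $\eps/4$. If $M+N$ vanishes only at $x=0$, then $M$ has an $\eps$-completion. For fixed $N$, it depends continuously on $(\eps,r)$.
\end{lemma}

\begin{proof}
Let $\eta=\eps/2$ and $R=M^*\max(MM^*,\eta^2)^{-1}$, in the sense of functional calculus. Then $\|R\|\leq1/\eta$, and $I-MR$ takes values in $F^\eta$. For $|x|=r$, the map $z\mapsto x-RN(z)$ is a contraction of the ball of radius $2r$ with constant $1/2$. Its fixed point $\theta(x)$ is non-zero and depends continuously on all data. As in \eqref{LS},
\[
0\neq(M+N)(\theta(x))=Mx+h(x),\qquad h(x):=(I-MR)N(\theta(x))\in F^\eta .
\]
Extend $h$ from the sphere $|x|=r$ to $E$ by positive homogeneity, so that $M+h$ is spherical. Now set
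\[
\varphi=M+h\circ Q,\qquad Q=\beta(M^*M/\eta^2).
\]
The morphism $Q$ is the identity on $E^\eta$ and vanishes on $(E^\eps)^\perp$. Hence $\varphi-M$ has values in $F^\eps$ and depends only on the component in $E^\eps$. If $\varphi(x)=0$, then $Mx\in F^\eta$ and thus $x\in E^\eta$. But then $Mx+h(x)=\varphi(x)=0$, so $x=0$.
\end{proof}

If a nonlinearity $N$ has no bifurcation point, then by compactness $M+N$ has no zeros with $0<|x|\leq r_0$ for some $r_0>0$. As $D_xN\to0$ uniformly for $x\to0$, there is a continuous function $r(\eps)\in(0,r_0/2]$ such that $\|D_xN\|\leq\eps/4$ for $|x|\leq2r(\eps)$. The lemma now shows that $(i)$ implies $(ii)$.

\subsubsection*{Step II: From completions to a nonlinearity}
Set $M^\eps=M-M\beta(M^*M/\eps^2)$, so that $\|M^\eps-M\|\leq2\eps$. This morphism vanishes on $E^\eps$ and has values in $(F^\eps)^\perp$. Hence any $\eps$-completion $\varphi$ satisfies
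\begin{equation}\label{positive}
\langle M^\eps(x+y),\varphi(x+y)\rangle=\langle M^\eps y,My\rangle\geq0,\qquad x\in E^\eps,\ y\perp E^\eps .
\end{equation}
Assume $(ii)$. For $0<|x|\leq1$ let $\eps(x)=e^{-1/|x|}$ and $v(x)=\varphi^{\eps(x)}(x)\neq0$. Let $\{\zeta_i\}$ be a smooth locally finite partition of unity on $(0,1]$ with compact supports. By the Stone--Weierstrass theorem there are fibrewise polynomial maps $w_i:E\to F$ such that $\langle w_i(x),v(x)\rangle>0$ whenever $|x|$ lies in the support of $\zeta_i$. Choose $\delta_i>0$ so small that
\[
w(x)=\sum_i\delta_i\,\zeta_i(|x|)\,w_i(x)
\]
converges uniformly together with all derivatives in $x$. These derivatives then vanish at $x=0$, and $\langle w(x),v(x)\rangle>0$ for $x\neq0$. We define
\begin{equation}\label{N}
N(x)=(M^{\eps(x)}-M)x+w(x),\qquad N(0)=0.
\end{equation}
By \eqref{positive}, $\langle Mx+N(x),v(x)\rangle>0$ for $0<|x|\leq1$, so there is no bifurcation.

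It remains to check the regularity of the first term in \eqref{N}. For each $k\geq0$,
\[
(\eps\partial_\eps)^k(M-M^\eps)=M\beta_k(M^*M/\eps^2)
\]
with a bounded function $\beta_k$ that vanishes on $[4,\infty)$, and so this is $O(\eps)$. Hence every $x$-derivative of the first term is $O(|x|^{-l}e^{-1/|x|})$ for some $l$, uniformly in $\lambda$. Thus $N$ is a nonlinearity that is smooth in $x$ and vanishes to infinite order.

Now let $M$ be of class $C^1$, and use orthonormal frames of class $C^1$. We take the $w_i$ polynomial in $(\lambda,x)$ and let the $\lambda$-derivatives of the series converge as well. The smooth map $Z\mapsto Z\beta(Z^*Z)$ on $\Mat(n,\R)$ is globally Lipschitz. Indeed, it is a block of $\vartheta\left(\begin{smallmatrix}0&Z^*\\Z&0\end{smallmatrix}\right)$ for the Lipschitz function $\vartheta(s)=s\beta(s^2)$, and such functions are Lipschitz on symmetric matrices for the Hilbert--Schmidt norm. By scaling, $D_\lambda M^\eps$ is bounded independently of $\eps$. So the $\lambda$-derivative of the first term in \eqref{N} is $O(|x|)$, and $N$ is of class $C^1$. This proves Theorem \ref{thm-main}.

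\subsubsection*{Step III: Tame families}
By Hardt's triviality theorem \cite[Ch.~9]{vdD}, there are $\eps_0>0$ and a homeomorphism $H$ of $\Lambda\times(0,\eps_0]$ that preserves the second coordinate and maps $\Omega_j(\eps_0)\times\{\eps\}$ onto $\Omega_j(\eps)\times\{\eps\}$ for all $j$ and $\eps$. Triangulate $\Lambda$ as above for $\eps_0$, and suppose that there is an $\eps_1$-adapted map for some $\eps_1\leq\eps_0$.

We extend this map over the sets $H(\sigma\times(0,\eps_1])$ by induction on $\dim\sigma$. The bundles $K_{j(\sigma)}$ and $C_{j(\sigma)}$ are trivial over such a set, and $\sigma\times(0,\eps_1]$ retracts onto $(\sigma\times\{\eps_1\})\cup(\partial\sigma\times(0,\eps_1])$. Hence the extension exists, and it is adapted for the same reason as in $(E)$. We obtain a continuous family of $\eps$-adapted maps for $0<\eps\leq\eps_1$. An $\eps$-completion is also an $\eps'$-completion for $\eps'\geq\eps$, so \eqref{interleave} gives $(ii)$ after a reparametrisation. Conversely, $(ii)$ gives adapted maps for all $\eps$ by \eqref{interleave}. This proves Theorem \ref{thm-tame}.\qed

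\section{An Example}
We show that the nonlinearity in Theorem \ref{thm-main} cannot in general be taken of class $C^2$, even at an isolated singular point of a polynomial family. For $\lambda=(\mu,\nu)\in[-1,1]^5\subset\R\times\HH$ and $x\in\HH$, let
\[
B_\lambda x=(\mu+b(\nu))\,x,\qquad b(\nu)=\nu^2\,i\,\bar\nu^2\in\IM\HH .
\]
Then $\Sigma=\{0\}$, and $b:S^3\to S^2$ is twice the Hopf class. On a sphere around $0$, the map $\mu+b(\nu)$ represents the suspension of this class in $\pi_4(\HH\setminus\{0\})=\Z_2$, which is zero. So $B$ is null-homotopic there even in $\GL(4,\R)$, and all its homotopy invariants vanish. By Section \ref{sec-isolated}, the family $A^B$ has a nonlinearity of class $C^1$ without bifurcation.

Nevertheless, \emph{$\lambda=0$ is a bifurcation point for every nonlinearity of class $C^2$.} For any smooth family $B$ and any $N$ of class $C^2$, the map
\begin{equation}\label{Psi}
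\Psi(\lambda,x,r)=B_\lambda x+\int_0^1D_xN(\lambda,srx)\,x\,ds
\end{equation}
is $C^1$, equals $B_\lambda x$ for $r=0$, and satisfies $r\Psi(\lambda,x,r)=B_\lambda(rx)+N(\lambda,rx)$. In our example we take $x=1$ and fix a small $\rho>0$. For small $r$, the equation $\RE\Psi(\mu,\nu,1,r)=0$ has a continuous solution $\mu=\mu(\nu,r)$ on the ball $|\nu|\leq\rho$, which tends to $0$ uniformly as $r\to0$. The map $\nu\mapsto\IM\Psi(\mu(\nu,r),\nu,1,r)$ converges uniformly to $b$. Hence it is essential on $|\nu|=\rho$ and has a zero in the ball. This gives solutions $x=r$ for all small $r>0$. As $\rho$ is arbitrary, the claim follows from Proposition \ref{prop-red}.

The second derivative has allowed us to solve for $\mu$, and so to undo a suspension. The obstruction then lives on $S^2$, which unlike $G_j$ is not an $H$-space. The next section rests on this difference.

\section{Decidability of Bifurcation}

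\subsection{The Two Theorems and a Corollary}
In this section semialgebraic objects are defined over the real algebraic numbers and are given by formulas.

\begin{theorem}\label{thm-alg}
There is an algorithm with the following input and output. Given a compact connected semialgebraic set $\Lambda$ and a continuous semialgebraic family $B:\Lambda\to\Mat(n,\R)$ that is invertible somewhere, it decides whether $A^B$ forces bifurcation. If $B$ is polynomial and $\Lambda=[-1,1]^k$, it also decides whether $\lambda=0$ is a bifurcation point for every nonlinearity.
\end{theorem}

By Proposition \ref{prop-red}, this applies to every $A$ whose morphism \eqref{M} is given by $B$. For polynomial $B$ on a cube, Theorem \ref{thm-main} shows that the answers do not change if only nonlinearities of class $C^1$ are admitted.

\begin{theorem}\label{thm-undec}
Let $\Lambda=[-1,1]^{11}$. From any Diophantine equation one can compute a polynomial family $B:\Lambda\to\Mat(16,\R)$ of symmetric matrices with rational coefficients, positive definite on $\partial\Lambda$, such that the following holds for \eqref{nonlinear} with $A=A^B$.
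\begin{enumerate}[$(i)$]
\item If the equation has an integer solution, there is a nonlinearity without bifurcation points that is independent of $t$, polynomial in $\lambda$ and a cubic form in $u$.
\item If the equation has no integer solution, then $\lambda=0$ is a bifurcation point for every nonlinearity of class $C^2$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $\mathcal C$ be any class of $C^2$ nonlinearities that contains the polynomial ones. No algorithm decides, for the families $B$ of Theorem \ref{thm-undec}, whether \eqref{nonlinear} has a bifurcation point for all $f\in\mathcal C$, or whether $\lambda=0$ is one for all $f\in\mathcal C$. The same holds for the pencils $B_\lambda=B_0+\lambda_1B_1+\dots+\lambda_{11}B_{11}$ of rational matrices of arbitrary size that are invertible on $\partial\Lambda$.
\end{corollary}

\begin{proof}
The first claim follows from the unsolvability of Hilbert's tenth problem \cite{Mat}. For the second we use Higman's linearisation \cite{Hi},
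\[
\begin{pmatrix}I&\lambda_iI\\0&I\end{pmatrix}
\begin{pmatrix}B'&-\lambda_iI\\B''&I\end{pmatrix}
\begin{pmatrix}I&0\\-B''&I\end{pmatrix}
=\begin{pmatrix}B'+\lambda_iB''&0\\0&I\end{pmatrix}.
\]
Applied repeatedly to monomials of top degree, it transforms $B\oplus I$ into a pencil by polynomial matrices with polynomial inverses. This preserves $(ii)$ by the remark after \eqref{LS}. It also carries a cubic polynomial nonlinearity for $B$ to one for the pencil, which gives $(i)$ as at the end of Step III below.
\end{proof}

We have not tried to minimise the numbers $11$ and $16$, and we do not know whether the problem remains undecidable if $\Sigma$ is a single point.

\subsection{Proof of Theorem \ref{thm-alg}}
We work with $M=B$ and $E=F=\Lambda\times\R^n$.

\subsubsection*{Step I: Effective data}
By the Tarski--Seidenberg theorem \cite{BCR}, first-order properties of semialgebraic objects are decidable. So an object with such a property can be found by running through all formulas, provided that we know it exists. We call this a \emph{search}. In this way we find $\eps_0$ with a Hardt trivialisation, a number $\eps\leq\eps_0$ with $\Omega_0\neq\emptyset$, a triangulation, and the frames in $(E)$.

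Searches also produce extensions and homotopies. Let $Z'\subset Z$ be compact semialgebraic sets, and let $u:Z\to\R^j\setminus\{0\}$ be continuous and semialgebraic on $Z'$. Then $u$ is homotopic relative to $Z'$ to a semialgebraic map: approximate $u$ by a polynomial, and interpolate near $Z'$ with a semialgebraic extension of $u|_{Z'}$. We apply this to $\sigma\times S^{j-1}$ and $\sigma\times[0,1]\times S^{j-1}$, one simplex at a time. It follows that all maps and homotopies below can be taken semialgebraic once they exist.

Next we compute presentations of the groups $\pi_q(SG_j)$, with semialgebraic maps as generators. For $j\leq2$ these are given by $(G1)$. For homotopy groups of spheres, the isomorphism type is computable by \cite{Br} and explicit generators are computable by \cite[Thm.~A]{FFWZ}. We list relations by searching for null-homotopies until the correct isomorphism type is reached. The list is then complete, because a surjective endomorphism of a finitely generated abelian group is injective. Once a presentation is known, the class of any semialgebraic map is found by a search.

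In \eqref{eval}, we now compute the first and the last map by searching for lifts of generators. This exhibits $\pi_q(SG_j)$ as an extension of a known kernel by a known cokernel. We lift the generators of the kernel and evaluate its relations in the cokernel, again by searches, and obtain the presentation.

\subsubsection*{Step II: A nilpotent group}
After changing the sign of a row of $M$, we can assume that $\det M>0$ at some point of $\Omega_0$. Then every adapted map over $\Lambda$ has degree $1$. If $\det M<0$ at another point of $\Omega_0$, there is no such map and bifurcation is forced. Otherwise, we consider from now on only maps of degree $1$, and orient the frames so that $(E)$ holds with $SG_{j(\sigma)}$ in place of $G_{j(\sigma)}$.

Let $\Lambda^q$ be the $q$-skeleton. A \emph{gauge map} is a map $g:\Lambda^q\to SG_n$ that has the form $g_j\oplus\id$ on $K_j\oplus K_j^\perp$ over each $\Omega_j$. Gauge maps satisfy the analogue of $(E)$. Their homotopy classes form a monoid $\Gamma^q$, which acts by $\varphi\mapsto\varphi g$ on the homotopy classes of adapted maps over $\Lambda^q$. For $q\geq1$, a gauge map is \emph{elementary} if it is the identity outside the interior of one $q$-simplex $\sigma$ and represents there one of our generators of $\pi_q(SG_{j(\sigma)})$.

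\begin{lemma}\label{lem-gauge}
$\Gamma^q$ is a nilpotent group of class at most $q$, and its action is transitive. The kernel of the restriction $\Gamma^q\to\Gamma^{q-1}$ is generated by the elementary maps.
\end{lemma}

\begin{proof}
Let $\varphi$ and $\psi$ be adapted. We construct $g$ and a homotopy $\varphi g\simeq\psi$ simplex by simplex. The map $\varphi:\sigma\to SG_{j(\sigma)}$ is homotopic to the constant map $\id$. So composition with $\varphi$ is a fibre homotopy equivalence of $\sigma\times SG_{j(\sigma)}$, and therefore $g$ and the homotopy extend together from $\partial\sigma$ to $\sigma$. This shows transitivity. The same argument for a gauge map $\varphi$ and $\psi=\id$ gives right inverses, so $\Gamma^q$ is a group.

By homotopy extension, a class in the kernel is represented by a map that is the identity over $\Lambda^{q-1}$. It is thus a product of elementary classes and their inverses. Any gauge map can be deformed in the interior of a $q$-simplex so that it is the identity on a small ball, and an elementary map on that simplex can be concentrated in this ball. The two maps then commute, so the kernel is central. As $\Gamma^0$ is trivial, the bound on the class follows by induction.
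\end{proof}

The last argument is the usual proof of nilpotency for maps into a group-like space \cite[Ch.~X]{Wh}.

\subsubsection*{Step III: The induction over skeleta}
Restricting an adapted map or a gauge map over $\Lambda^q$ to the boundaries of the $(q+1)$-simplices gives a computable element
\[
o(\,\cdot\,)\in\bigoplus_{\dim\sigma=q+1}\pi_q(SG_{j(\sigma)}).
\]
It vanishes if and only if the map extends over $\Lambda^{q+1}$. By $(G3)$, $o$ is a homomorphism on $\Gamma^q$, and $o(\varphi g)=o(\varphi)+o(g)$.

Suppose that we have an adapted map $\varphi$ over $\Lambda^q$ and generators $g_1,\dots,g_m$ of $\Gamma^q$. This is trivial for $q=0$. By Lemma \ref{lem-gauge}, there is an adapted map over $\Lambda^{q+1}$ if and only if
\[
o(\varphi)+a_1o(g_1)+\dots+a_mo(g_m)=0
\]
has a solution $a\in\Z^m$, which is decidable by linear algebra over $\Z$. If there is none, bifurcation is forced by Theorem \ref{thm-tame}. If there is one, we find an extension of $\varphi g_1^{a_1}\cdots g_m^{a_m}$ by a search. Representatives of inverses are found in the same way.

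To continue, we need generators of $\Gamma^{q+1}$. Its image in $\Gamma^q$ is $\ker o$. This subgroup is generated by the commutator subgroup together with the products $g_1^{a_1}\cdots g_m^{a_m}$, where $a$ runs through a basis of the lattice $\{a:\sum a_io(g_i)=0\}$. As $\Gamma^q$ is nilpotent of class at most $q$, its commutator subgroup is generated by the finitely many iterated commutators of the $g_i$ of lengths $2,\dots,q$. We extend all these generators over $\Lambda^{q+1}$ and add the elementary maps. By Lemma \ref{lem-gauge}, the result generates $\Gamma^{q+1}$. If the induction reaches $q=\dim\Lambda$, bifurcation is not forced.

Finally, let $B$ be polynomial on a cube. By cutting off nonlinearities in $\lambda$, we see that $0$ is always a bifurcation point if and only if bifurcation is forced over $[-\rho,\rho]^k$ for all small $\rho$. By Hardt's theorem, the family of these cubes with their subsets $\Omega_j(\eps)$ is trivial over a cell $\{0<\rho<\rho_0,\ 0<\eps<e(\rho)\}$, which we find by a search. As in the proof of Theorem \ref{thm-tame}, adapted maps can be continued along paths in this cell. So it suffices to run the algorithm for $\rho=\rho_0/2$.\qed

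\subsection{Proof of Theorem \ref{thm-undec}}

\subsubsection*{Step I: An eigenvalue of multiplicity four}
We identify $\R^5$ with the matrices $p=\left(\begin{smallmatrix}s&z\\ \bar z&-s\end{smallmatrix}\right)$, $s\in\R$, $z\in\HH$, which satisfy $p^2=|p|^2I$. On $\Mat(2,\HH)\cong\R^{16}$ with the scalar product $\RE\operatorname{tr}(Y^*Z)$, consider the symmetric operator
\[
S_pY=\tfrac12(pY+Yp).
\]
For $p\neq0$, the idempotent $e_p=\frac12(I+p/|p|)$ equals $vv^*$ for a unit vector $v\in\HH^2$. Decomposing $Y$ into blocks with respect to $e_p$, we see that $S_p$ has the eigenvalues $|p|$, $0$ and $-|p|$. The eigenspace for $|p|$ is
\[
\mathcal K_p=v\,\HH\,v^*=\R e_p\oplus\mathcal I_p,\qquad \mathcal I_p=v\,(\IM\HH)\,v^*,
\]
and the orthogonal projection onto it is $Y\mapsto e_pYe_p$. Note that $\mathcal K_p$ is an algebra isomorphic to $\HH$ with unit $e_p$, and that $\mathcal I_p$ consists of its skew-Hermitian elements.

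The spaces $\mathcal I_p$ form a three-dimensional bundle $\mathcal I$ over $\R^5\setminus\{0\}$. The map $v\mapsto(vv^*,viv^*)$ identifies its sphere bundle over $S^4$ with $S^7/U(1)=\mathbb{CP}^3$. By the Gysin sequence, the projection $\tau:\mathbb{CP}^3\to S^4$ is an isomorphism on $H^4$. Let $\gamma\in H^4(S^4;\Z)$ be the generator with $\tau^*\gamma=y^2$, where $y$ generates $H^2(\mathbb{CP}^3;\Z)$.

\begin{lemma}\label{lem-square}
Let $X$ be a finite complex of dimension at most $4$ and $h:X\to S^4$. Then $h^*\mathcal I$ has a nowhere vanishing section if and only if $h^*\gamma=\xi^2$ for some $\xi\in H^2(X;\Z)$.
\end{lemma}

\begin{proof}
A section gives a lift $\ell:X\to\mathbb{CP}^3$ of $h$, and then $h^*\gamma=(\ell^*y)^2$. Conversely, $\xi=\ell^*y$ for some map $\ell:X\to\mathbb{CP}^3$. If $\xi^2=h^*\gamma$, then $\tau\ell\simeq h$ by Hopf's classification theorem, and so $h$ lifts.
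\end{proof}

\subsubsection*{Step II: Construction of $B$}
By \cite[Lemma 2.1]{CKMVW} and its proof, a Diophantine equation can be effectively converted into a system
\begin{equation}\label{dioph}
\sum_{1\leq k<l\leq r}c^{\,i}_{kl}\,\xi_k\xi_l=b_i,\qquad i=1,\dots,s,
\end{equation}
with integer coefficients, which is solvable in $\Z$ if and only if the equation is. Attach $s$ four-cells to a wedge of $r$ two-spheres along the sums of Whitehead products $\sum c^{\,i}_{kl}[\iota_k,\iota_l]$. The resulting complex has $H^2=\Z^r$ and $H^4=\Z^s$. For suitable orientations, the $i$-th component of $\xi^2$ is twice the left hand side of \eqref{dioph}. Hence there are a finite simplicial complex $X$ of dimension $4$ and a simplicial map $h:X\to S^4$ with this cohomology ring and with $h^*\gamma=2(b_1,\dots,b_s)$. We find such a pair by enumeration, since cohomology rings are computable. By Lemma \ref{lem-square},
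\begin{equation}\label{key}
\eqref{dioph}\text{ is solvable}\iff h^*\mathcal I\text{ has a nowhere vanishing section over }X.
\end{equation}

Embed $X$ piecewise linearly in $\R^9$, and then by central projection in an open hemisphere of $S^9\subset\R^{10}$. Let $W$ be a compact semialgebraic neighbourhood of $X$ in this hemisphere with a semialgebraic retraction onto $X$. Extend $h$ by the retraction to $W$, and evenly to $W\cup-W$. There is a homogeneous polynomial map $P:\R^{10}\to\R^5$ of even degree $2m\geq2$ with rational coefficients such that on $S^9$
\begin{enumerate}
\item[$(P1)$] $|P|<3$ everywhere, $|P|>1$ on $X$, and $|P|<1$ outside $W\cup-W$,
\item[$(P2)$] $\langle P,h\rangle>0$ on the set $Z=\{|P|\geq1\}$.
\end{enumerate}
Indeed, let $\zeta:S^9\to[0,1]$ be even and continuous, equal to $1$ on $X$ and supported in the interior of $W\cup-W$. Every even continuous function on $S^9$ is a uniform limit of forms of even degree, and any $P$ with $|P-2\zeta h|<1/2$ will do. All these objects can be found by searches. For $\lambda=(\mu,\nu)\in\R\times\R^{10}$ we now define
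\[
B_\lambda=a(\lambda)I-S_{P(\nu)},\qquad a(\mu,\nu)=3\mu^2+|\nu|^{2m}(1+3|\nu|^2).
\]
On $\partial\Lambda$ we have $|\nu|\geq1$, or else $|\nu|<1$ and $|\mu|=1$. In both cases $a>|P(\nu)|$ by $(P1)$, so $B$ is positive definite on $\partial\Lambda$.

\subsubsection*{Step III: The solvable case}
By \eqref{key}, $h^*\mathcal I$ has a nowhere vanishing section over $W$, and by $(P2)$ so has $P^*\mathcal I$ over $Z\cap W$. We extend the latter to an even continuous map from $S^9$ to the skew-Hermitian matrices. Approximating it, we obtain a skew-Hermitian homogeneous polynomial $U$ of even degree $2m'\geq2m$ such that
\begin{equation}\label{U}
e_{P(\omega)}\,U(\omega)\,e_{P(\omega)}\neq0,\qquad\omega\in Z.
\end{equation}
We claim that
\[
N(\lambda,Y)=|Y|^2\,(Y+U(\nu)Y)
\]
has no bifurcation point. Assume that there are solutions $(\lambda_k,r_kY_k)$ with $|Y_k|=1$ and $0<r_k\to0$. For $\nu=0$ the equation reads $(3\mu^2+|Y|^2)Y=0$, so $\nu_k=\rho_k\omega_k$ with $\rho_k>0$ and $\omega_k\in S^9$. Division by $r_k\rho_k^{2m}$ gives
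\begin{equation}\label{seq}
\alpha_kY_k-S_{P(\omega_k)}Y_k+\delta_kU(\omega_k)Y_k=0,\qquad\alpha_k\geq1,\quad 0<\delta_k=r_k^2\rho_k^{2m'-2m}\to0 .
\end{equation}
By this equation the $\alpha_k$ are bounded, and we may assume $(\alpha_k,\omega_k,Y_k)\to(\alpha,\omega,Y)$. Then $S_{P(\omega)}Y=\alpha Y$ with $\alpha\geq1$, so that $\omega\in Z$ and $Y\in\mathcal K_{P(\omega)}$.

Write $e_k=e_{P(\omega_k)}$ and $e=e_{P(\omega)}$. Projecting \eqref{seq} onto $\mathcal K_{P(\omega_k)}$ shows that $e_kU(\omega_k)Y_ke_k$ is a real multiple of $e_kY_ke_k$. In the limit, $(eU(\omega)e)Y=cY$ for some $c\in\R$. As $\mathcal K_{P(\omega)}$ is a division algebra, it follows that $eU(\omega)e=ce$. The left hand side is skew-Hermitian and the right hand side is Hermitian, so both vanish. This contradicts \eqref{U} and proves the claim.

For the system \eqref{AB} with $u=(x,y)$, we take $f(\lambda,t,u)=(0,N(\lambda,x))$. Then $x=x_0/\cosh t$, and
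\[
\frac{d}{dt}\,\frac{y}{\cosh t}=\frac{B_\lambda x_0}{\cosh^2t}+\frac{N(\lambda,x_0)}{\cosh^4t}.
\]
By integration over $\R$, a homoclinic solution satisfies $2B_\lambda x_0+\frac43N(\lambda,x_0)=0$. So $Y=\sqrt{2/3}\,x_0$ is a zero of $B_\lambda+N(\lambda,\cdot)$. For small solutions this yields $x_0=0$, and then $y=0$. This proves $(i)$.

\subsubsection*{Step IV: The unsolvable case}
Suppose that $0$ is not a bifurcation point for some $f$ of class $C^2$. By Proposition \ref{prop-red}, there is an $N$ of class $C^2$ such that $B+N$ has only trivial zeros in a neighbourhood of $(0,0)$. For small $\rho>0$ and $\omega\in X$, set
\[
\lambda_\omega=(\mu_\omega,\rho\omega),\qquad\mu_\omega=\rho^m\sqrt{(|P(\omega)|-1-3\rho^2)/3}>0 .
\]
We fix $\rho$ so small that all $(\lambda_\omega,0)$ lie in the interior of this neighbourhood. We have $a(\lambda_\omega)=|P(\rho\omega)|$, so the kernel of the symmetric operator $B_{\lambda_\omega}$ is $\mathcal K_{P(\omega)}$. With $\Psi$ from \eqref{Psi}, consider the condition
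\begin{equation}\label{cond}
\Psi(\mu,\rho\omega,\,e_{P(\omega)}+Y',\,r)\in\mathcal I_{P(\omega)}
\end{equation}
for the unknowns $\mu\in\R$ and $Y'\in\mathcal K_{P(\omega)}^\perp$. For $r=0$ it is solved by $(\mu_\omega,0)$. The derivative of $\Psi$ with respect to the unknowns at this point is
\[
(\dot\mu,\dot Y')\longmapsto6\mu_\omega\dot\mu\,e_{P(\omega)}+B_{\lambda_\omega}\dot Y',
\]
which is an isomorphism onto $\R e_{P(\omega)}\oplus\mathcal K_{P(\omega)}^\perp=\mathcal I_{P(\omega)}^\perp$. By the implicit function theorem and compactness of $X$, for small $r>0$ there is a unique solution of \eqref{cond} near $(\mu_\omega,0)$, and it depends continuously on $\omega\in X$.

The value of $\Psi$ at this solution is non-zero, since otherwise $r(e_{P(\omega)}+Y')$ would be a small non-trivial zero of $B+N$. So these values form a nowhere vanishing section of $P^*\mathcal I$ over $X$. This bundle is isomorphic to $h^*\mathcal I$ by $(P2)$, and thus \eqref{dioph} is solvable by \eqref{key}. This proves $(ii)$.\qed

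\end{document}
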